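# Recognizability and synchronicity of deterministic rational relations: polynomial time on finite words, decidability on infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k$, we decide in deterministic polynomial time whether a deterministic $k$-tape automaton accepts a recognizable relation, and whether it accepts a synchronous relation. For $k\ge3$ the previous bounds were exponential and $(2k-4)$-fold exponential. We also prove that both problems are decidable for deterministic multitape parity automata on infinite words. These were the two remaining open membership problems in the hierarchy of $\omega$-rational relations.

## 1. Known and new results

A relation on words is *recognizable* if it is a finite union of products of regular languages. It is *synchronous* if a finite automaton accepts it while reading all components in lockstep, with shorter words padded. The same terms apply to infinite words, using $\omega$-regular languages. We ask whether the relation of a given deterministic multitape automaton has these properties.

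**Finite words.** Carton, Choffrut and Grigorieff [CCG] proved that recognizability is decidable. Bergsträßer and Ganardi [BG, Theorems 2 and 3] placed both problems in P for $k=2$, and gave the bounds below for larger $k$. They reduce recognizability to equivalence of exponentially large automata. The faster equivalence tests of [ACDM, ACM] therefore improve their bound only to EXP.

**Infinite words.** The question of deciding membership in these classes goes back to Thomas [Th]. For relations given by *synchronous* automata, Löding and Spinrath [LS] proved that recognizability is decidable, and [BG, Theorem 1] determined its complexity. Both papers list the two problems for deterministic multitape automata as open. Equivalence of such automata is undecidable [LS].

| Problem | Best previous bound | This paper |
|---|---|---|
| Recognizability, fixed $k\ge3$ | coREXP [BG]; EXP using [ACDM] | **P** |
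| Recognizability, $k$ in the input | coNEXP [BG]; EXP using [ACDM] | **coNP** |
| Synchronicity, fixed $k\ge3$ | $(2k-4)$-EXP [BG] | **P** |
| Synchronicity, $k$ in the input | nonelementary [BG] | **EXP** |
| Recognizability, infinite words | decidability open | **EXP** for fixed $k$, **2EXP** in general |
| Synchronicity, infinite words | decidability open | **decidable** |

**Theorem A.** *Let a relation on finite words be given by a deterministic $k$-tape automaton $\mathcal A$.*

1. *For every fixed $k$, recognizability and synchronicity are decidable in deterministic polynomial time.*
2. *If $k$ is part of the input, recognizability is in coNP, and both problems are decidable in deterministic time $2^{\mathrm{poly}(k,\log|\mathcal A|)}$.*

**Theorem B.** *Let a relation on infinite words be given by a deterministic $k$-tape parity automaton.*

1. *Recognizability is decidable in exponential time for fixed $k$, and in doubly exponential time in general. When a decomposition into products exists, one can be computed in elementary time.*
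2. *Synchronicity is decidable, in elementary time for each fixed $k$.*

The main new steps are a bound on the linear dimension of certain sets of residuals (Lemma 5), and a lemma showing that recognizability forces acceptance of infinite tails to depend only on computable one-tape data (Lemma 9).

The partitions $P_q$ and the layer-by-layer strategy of Section 8 come from [BG]. Section 6 adapts Schützenberger's basis computation [Sch]. Section 7 uses alternating chains in the spirit of Wagner [Wa].

## 2. Preliminaries

Let $\mathbb M=(\Sigma^*)^k$, with componentwise product and total length $\|u\|$. For $I\subseteq[k]$, write $\bar I$ for its complement and $\mathbb M_I$ for the tuples that are empty outside $I$. The tuple $u_I\in\mathbb M_I$ agrees with $u$ on $I$. The tuple $x^{(i)}$ has the word $x$ on tape $i$ and is empty elsewhere. Nothing below changes if each tape has its own alphabet.

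### Automata

A deterministic $k$-tape automaton has a set $Q$ of $n$ states, all reachable from an initial state $q_0$, and maps $\tau:Q\to[k]$ and $\delta:Q\times\Sigma\to Q$. State $q$ reads a letter $a$ from tape $\tau(q)$ and moves to $\delta(q,a)$. The size $|\mathcal A|$ counts $k$ and the transition table.

A path is determined by its first state and its label in $\mathbb M$, and we often identify it with its label. The paths from $q$ whose labels are prefixes of a given tuple extend one another. Their union is the *run* on that tuple. A *cycle* is any closed path, and $\mathrm{Cyc}(q)$ is the monoid of cycles at $q$. We abbreviate strongly connected component to SCC.

On **finite words**, $R_q$ is the set of labels of paths from $q$ to a final state. Endmarkers are treated as ordinary letters, since appending them affects neither property.

On **infinite words**, states have priorities. A tuple is in $R_q$ if the largest priority occurring infinitely often in its run from $q$ is even.

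The model of [LS] also requires accepting runs to read every tape infinitely often. It reduces to ours in polynomial time. First add a rejecting sink and contract $\varepsilon$-moves. Then keep a cyclic pointer to the next tape awaited. When the pointer completes a round, emit the largest priority of that round plus 2. At all other steps emit 1.

In both settings, put $R=R_{q_0}$. We identify relations with their characteristic functions. The *residual* of $S$ by $u\in\mathbb M$ is defined by $(S\cdot u)(w)=S(uw)$. Residuals preserve recognizability and synchronicity. By determinism,
$$q\xrightarrow{u}r\quad\Longrightarrow\quad R_q\cdot u=R_r .$$

### Splitting

View $S$ as a $0/1$ matrix $S(x,y)$, where $x$ lists the contents of the tapes in $I$ and $y$ lists the others. We say that $S$ *splits at $I$* if this matrix has finitely many distinct rows. Equivalently, it has finitely many distinct columns, or finite rank over $\mathbb Q$. Inverting a maximal nonsingular submatrix then gives a finite expansion
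$$S(x,y)=\sum_{l,m}\lambda_{lm}\,S(x,y_l)\,S(x_m,y).\tag{1}$$

We use three standard facts.

**(S1)** If $S$ splits at $I$, so does every residual of $S$, since its matrix is a submatrix.

**(S2)** The sets at which $S$ splits are closed under Boolean operations [CKL]. Complements are clear. If $S$ splits at $I$ and $I'$, each factor $S(\cdot,y_l)$ in (1) has finite rank between $I\cap I'$ and $I\setminus I'$. So $S$ splits at $I\cap I'$.

**(S3)** If $S$ splits at every block of a partition, then $S$ is a finite union of products of *row classes*, one for each block. A row class is a set of indices having the same row. It is a finite Boolean combination of columns.

For $|I|=1$ the columns of $R$ on finite words are regular languages. Hence $R$ is recognizable if and only if it splits at every singleton. The same equivalence holds for synchronous relations on infinite words [LS, Lemma 3; BG, Proposition 1].

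### Weighted automata

A $\mathbb Q$-weighted $k$-tape automaton may be nondeterministic, and each transition reads one letter from one tape. It computes a function $g:\mathbb M\to\mathbb Q$ by summing the weights of paths. We use the following published results.

- **(Z1)** If the automaton has $s$ states and $g\ne0$, then $g(w)\ne0$ for some $w$ with $\|w\|<s$ ([HK]; [Wo, Proposition 5]; stated with weights in [ACDM]).
- **(Z2)** For fixed $k$, whether $g=0$ is decidable in deterministic polynomial time [ACM, Theorem 2].
- **(Z3)** For arbitrary $k$ and input size $s$, it is decidable in deterministic time $2^{\mathrm{poly}(k,\log s)}$ [ACDM, Theorem 1].

## 3. Cycles and splitting

For states $q,r$ in the same SCC, define
$$V_I(q,r)=\operatorname{span}_{\mathbb Q}\{R_q\cdot u_I : q\xrightarrow{u}r\}.$$

**Lemma 1** (finite or infinite words). *Suppose $R_q$ splits at $I$. There is a morphism $\varphi$ from $\mathrm{Cyc}(q)$ onto a finite group such that $R_q\cdot v_I$ depends only on $\varphi(v)$. Moreover, $\dim V_I(q,r)\le\dim V_I(q,q)$ for every $r$ in the SCC of $q$.*

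*Proof.* For $p$ in this SCC, let $\mathcal C_p$ be the set of columns of $R_p$, viewed as functions of the tapes in $I$. It is finite by (S1).

If $p\xrightarrow{u}r$, then $R_r(x,y)=R_p(u_Ix,u_{\bar I}y)$. Hence $\mathcal C_r\subseteq\mathcal C_p\cdot u_I$, and $|\mathcal C_r|\le|\mathcal C_p|$. Within the SCC all these cardinalities are therefore equal. So $f\mapsto f\cdot u_I$ is a bijection $\varphi(u):\mathcal C_p\to\mathcal C_r$.

This bijection determines $R_p\cdot u_I$ column by column. Cycles at $q$ give permutations of $\mathcal C_q$, which proves the first claim.

Choose paths $s:r\to q$ and $t:q\to r$ such that $\varphi(st)$ is the identity. This can be arranged by replacing $t$ with a suitable $t(st)^l$. Every path $u:q\to r$ then satisfies $R_q\cdot u_I=(R_q\cdot(us)_I)\cdot t_I$. Thus $V_I(q,r)\subseteq V_I(q,q)\cdot t_I$. ∎

**Lemma 2** (finite words). *Let $C$ be the SCC of $q$. Suppose that $V_I(q,r)$ is finite-dimensional for all $r\in C$, and that $R_r$ splits at $I$ for all $r\notin C$ reachable from $q$. Then $R_q$ splits at $I$.*

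*Proof.* A finite-dimensional space of functions contains only finitely many $0/1$-valued functions. So there is a number $b$ such that, for every path $u$ from $q$ inside $C$, we have $R_q\cdot u_I=R_q\cdot a$ for some $a\in\mathbb M_I$ with $\|a\|\le b$.

Index each row of $R_q$ by a shortest possible $x\in\mathbb M_I$. If $u$ is a path from $q$ inside $C$ and $u_I$ is a prefix of $x$, then $\|u_I\|\le b$. Otherwise we could shorten $x$.

Suppose $\|x\|>b$. An accepting path labelled $xy$ must then leave $C$, and does so after reading at most $b+1$ letters of $x$. Consequently the row of $x$ is determined by:

- the prefixes $a$ of $x$ with $\|a\|\le b+1$;
- for each such prefix, the rows of $a^{-1}x$ in the relations $R_r$ with $r\notin C$ reachable from $q$.

These data take finitely many values. There are also only finitely many $x$ with $\|x\|\le b$. ∎

## 4. Synchronous relations

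Following [BG], let $P_q$ be the following partition of $[k]$. Tapes $i,j$ share a block if every cycle from which $q$ is reachable reads equally many letters on both. If $r$ is reachable from $q$, then $P_r$ refines $P_q$.

Deleting cycles from a path leaves fewer than $n$ transitions. Therefore:
$$\text{if a path $u$ ends in $r$ and $i,j$ share a block of $P_r$, then }\big||u_i|-|u_j|\big|<n.\tag{2}$$

Only cycles of length at most $n$ are needed to determine $P_q$. So it is computable in polynomial time, by reachability with a bounded counter.

The next lemma is implicit in [BG] for finite words. Infinite words require a different argument.

**Lemma 3** (finite or infinite words). *If $S$ is synchronous and $S\cdot v=S$, then $S$ splits at each set $\{i:|v_i|=\lambda\}$.*

*Proof.* Padding with $\bot^\omega$ reduces the finite case to the infinite one. Merge tapes with equal $|v_i|$ into one tape over a product alphabet. We may thus assume that the numbers $\lambda_i=|v_i|$ are distinct, and must show that $S$ splits at, say, $\{1\}$.

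Suppose it does not. Then there are tuples $w^0,w^1,\dots$ with
$$S(w^a)\ne S(w^b_1,w^a_2,\dots,w^a_k)\qquad\text{for all }a<b.\tag{3}$$
To construct them, maintain an infinite set of distinct rows. At each step choose a column that is nonconstant on this set. Retain an infinite subset on which it is constant, and pair the column with a row having the other value.

For any $L$, condition (3) on $w^0,\dots,w^L$ is $\omega$-regular, so it has an ultimately periodic solution. Write $w^a_i=\alpha^a_i(e^a_i)^\omega$, where all $\alpha^a_i$ and $e^a_i$ have a common length $\ell$ divisible by every nonzero $\lambda_i$. The word $v_i^\ell$ consists of $\lambda_i$ copies of a word $\sigma_i$ of length $\ell$.

A *stack* is a tuple whose $i$-th entry is of one of the three kinds $\sigma_i$, $\alpha^a_i$, $e^a_i$, where the index $a$ may depend on $i$. Fix a Büchi automaton for $S$. The *type* of a stack is its class in the Büchi congruence of this automaton. Acceptance of an infinite product of stacks depends only on the sequence of types.

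The number of types is independent of $L$ and $\ell$. Put $m=1+\max_i\lambda_i$. For large $L$, Ramsey's theorem gives a subsequence, renumbered $w^0,\dots,w^{2m-1}$, on which the type of a stack depends only on the kinds of its entries and the relative order of their indices.

For $b\in\{0,1\}^k$, define a tuple $W(b)$ in segments of length $\ell$. On tape $i$, segment $0$ is $\alpha_i^{b_i}$, and segment $s\ge1$ is $e_i^{\,b_i+2(s\bmod m)}$. Comparing stacks gives
$$S(W(b))=S(w_1^{b_1},\dots,w_k^{b_k}).$$

We also have $S(W(b))=S(v^\ell W(b))$. In stack $t$ of $v^\ell W(b)$, tape $i$ holds either $\sigma_i$ or segment $t-\lambda_i$. These segment numbers are distinct modulo $m$, so the relative order of the indices does not depend on $b$. Hence $S(W(b))$ does not depend on $b$. Taking $b=(0,\dots,0)$ and $b=(1,0,\dots,0)$ contradicts (3). ∎

**Proposition 4.** *If $R$ is synchronous, then every $R_q$ splits at every block of $P_q$. On finite words the converse also holds.*

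The finite-word equivalence is the criterion underlying [BG, Section VI].

*Proof.* Apply Lemma 3 to $R_p$ for every cycle at a state $p$ from which $q$ is reachable. Then use (S1) and (S2).

For the converse, we show that each $R_q$ is synchronous, by downward induction on $|P_q|$. By (S3), it suffices to show that for each block $B$, every column $x\mapsto R_q(x,y)$ is synchronous.

Store $y$ in the finite control and simulate the automaton. While the current state has partition $P_q$, the heads in $B$ stay close by (2). So $x$ can be read in lockstep using bounded buffers. On entering a state $r$ with a finer partition, there are finitely many possibilities for $r$, the buffers and the unread part of $y$. Each leaves a synchronous condition on the rest of $x$, because $R_r$ is synchronous by induction. ∎

## 5. The dimension bound

Sections 5 and 6 concern finite words.

**Lemma 5.** *Let $I$ be a nonempty subset of a block of $P_q$, and suppose $R_q$ splits at $I$. If $|I|>1$, suppose also that every $R_r$ splits at every block of $P_r$. Then*
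$$\dim V_I(q,q)\le(|I|\,n^2)^{|I|}.$$

*Proof.* Each cycle at $q$ reads equally many letters on all tapes in $I$. If this number is always zero, the dimension is at most 1. Otherwise fix a cycle $e$ at $q$ with $|e_i|\ge n$ for $i\in I$, and let $N=\mathrm{Cyc}(q)\,e$. This is a semigroup, and $\varphi$ maps it onto the whole group of Lemma 1.

For nonempty $K\subseteq I$ and $w\in\mathbb M$, define
$$f_{K,w}:N\to\mathbb Q,\qquad f_{K,w}(x)=R_q(x_Kw).$$
Since row rank equals column rank, $\dim V_I(q,q)$ is the dimension of the span of the functions $f_{I,w}$. For $f:N\to\mathbb Q$ and $t\in N$, define the *translate* $f^t(x)=f(tx)$. We construct a small space containing a translate of every $f_{I,w}$, and then use the group to undo the translation.

**The spaces.** A *$K$-configuration* is a pair $(r,\beta)\in Q\times\mathbb M_K$ such that $\tau(r)\in K$, $\beta_{\tau(r)}=\varepsilon$, and each $\beta_i$ is a suffix of $e_i$ of length less than $n$. There are at most $n^{|K|}$ of them.

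For $x\in N$, follow the run from $r$ on $\beta x_K$. It stops in a state $r'$ with unread input $\beta'$. Set $(r,\beta)\cdot x=(r',\beta')$ if this pair is a $K$-configuration. Call $\gamma$ *stable* if $\gamma\cdot x$ is defined for all $x\in N$. By determinism, $N$ acts on the stable configurations.

Let $\mathcal U_K$ be the span of the indicator functions $x\mapsto[\gamma\cdot x=\gamma']$, for stable $\gamma,\gamma'$. Let $\mathcal W_K$ be the span of the pointwise products $\prod_{B\in\pi}g_B$, where $\pi$ is a partition of $K$ and $g_B\in\mathcal U_B$. These spaces are closed under translation, and
$$\dim\mathcal W_K\le|K|^{|K|}n^{2|K|}.$$

**Claim.** *For all $K$, $w$ and $z\in N$, there is $t\in zN$ with $f_{K,w}^t\in\mathcal W_K$.*

We use induction on $|K|$. For $t\in zN$, let the run from $q$ on $t_Kw_{\bar K}$ have label $u(t)$ and last state $r(t)$.

*Case 1: $\tau(r(t))\notin K$ for some $t$.* The run is waiting on an exhausted tape outside $K$. On $(tx)_Kw$ it stops at the same place, with input unread. Thus $f^t_{K,w}=0$.

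*Case 2: for some $t$, the set $K$ is not contained in a block of $P_{r(t)}$.* This requires $|K|>1$. Put $r=r(t)$ and $u=u(t)$. Choose a block $B$ of $P_r$ such that $K_1=K\cap B$ and $K_2=K\setminus B$ are nonempty.

Write $(tx)_Kw=u\,y(x)$, and expand $f^t_{K,w}(x)=R_r(y(x))$ by (1) at $B$. Each first factor has the form
$$R_r\big(y(x)_B\,b\big)=R_q\big((tx)_{K_1}\,w_B\,u_{\bar B}\,b\big)$$
for a fixed $b\in\mathbb M_{\bar B}$. It is therefore a function $f^t_{K_1,w'}(x)$. Likewise, each second factor is a function $f^t_{K_2,w''}(x)$.

Apply the induction hypothesis to these finitely many functions in turn, extending $t$ each time. Closure under translation preserves the memberships already obtained. For the final $t$, the function $f^t_{K,w}$ lies in the span of $\mathcal W_{K_1}\mathcal W_{K_2}$, hence in $\mathcal W_K$.

*Case 3: neither case applies.* For $t\in zN$, let $\beta(t)$ be the unread part of $t_K$. It is empty on tape $\tau(r(t))\in K$. The words $t_i$ with $i\in K$ have equal lengths, so (2) shows that every component of $\beta(t)$ has length less than $n$. Since $t$ ends in $e$, the pair $\gamma(t)=(r(t),\beta(t))$ is a $K$-configuration.

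Choose $t\in zN$ maximizing the number of letters read from $w_{\bar K}$. Extending $t$ causes no further reads outside $K$. Thus $\gamma(tx)=\gamma(t)\cdot x$ for all $x\in N$, and $\gamma(t)$ is stable.

The unread part of $w$ is now independent of $x$. So $f^t_{K,w}(x)$ depends only on $\gamma(t)\cdot x$, which gives $f^t_{K,w}\in\mathcal U_K$. This proves the claim.

Finally, let $f=f_{I,w}$, and choose $t$ with $f^t\in\mathcal W_I$. Choose $t'\in N$ with $\varphi(tt')=1$. Since $f$ factors through $\varphi$, we get $f=(f^t)^{t'}\in\mathcal W_I$. ∎

**Proposition 6.** *Let $q,r$ range over pairs of states in a common SCC.*

1. *$R$ is recognizable if and only if $\dim V_{\{i\}}(q,r)\le n^2$ for all $q,r,i$.*
2. *$R$ is synchronous if and only if $\dim V_I(q,r)\le(kn^2)^k$ for all $q,r$ and all blocks $I$ of $P_q$.*

*Proof.* Necessity follows from Lemmas 1 and 5. Their hypotheses hold by (S1) in part 1, and by Proposition 4 in part 2.

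For sufficiency, apply Lemma 2 to the SCCs from the bottom upwards. In part 1 this shows that $R$ splits at every singleton. In part 2, a block of $P_q$ is a union of blocks of $P_r$ whenever $r$ is reachable from $q$. So (S2) supplies the hypothesis of Lemma 2, and Proposition 4 finishes the proof. ∎

## 6. Proof of Theorem A

Fix $q$, $I$ and the relevant bound $D$ from Proposition 6. Let $C$ be the SCC of $q$.

**Computing bases.** For each $r\in C$, maintain a list of paths $u:q\to r$ whose functions $R_q\cdot u_I$ are linearly independent. Start a queue with the empty path. Remove a path from the queue, and add it to the list of its last state if this preserves independence. In that case, enqueue all its one-transition extensions inside $C$. Reject if a list reaches $D+1$ elements.

If the queue empties, the lists span the spaces $V_I(q,r)$. This follows by induction on path length, because taking a residual is linear. The procedure examines $O(nD|\Sigma|)$ paths, each of length at most $nD+1$.

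**Testing independence.** Suppose a list gives functions $f_1,\dots,f_m$. Maintain tuples $w_1,\dots,w_m$ for which the $0/1$ matrix $(f_a(w_b))$ is nonsingular.

Given a candidate $f$, solve for the unique $g=f-\sum_a\lambda_af_a$ that vanishes at every $w_b$. The coefficients have $\mathrm{poly}(D)$ bits. The candidate is dependent exactly when $g=0$. Otherwise, any $w$ with $g(w)\ne0$ extends the nonsingular matrix.

An automaton for $R_q\cdot u_I$ stores the unread part of $u_I$ in its state. Moves that consume this stored part are acyclic $\varepsilon$-moves and can be eliminated. Thus $g$ has a weighted automaton with
$$s\le(D+1)\,n\,(nD+2)^{|I|}$$
states, and (Z2) or (Z3) decides whether $g=0$.

**Finding a witness.** If $g\ne0$, then by (Z1) its restriction $g_\ell$ to tuples of some length $\ell<s$ is nonzero. Find such an $\ell$ by zero tests. Build $w$ one letter at a time, keeping $g_\ell\cdot w\ne0$. After $\ell$ steps we have $g(w)\ne0$. Each function tested has a weighted automaton with at most $s(\ell+1)^{k+1}$ states.

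**Complexity.** For fixed $k$, all these sizes are polynomial, so (Z2) proves part 1. In general, they are $2^{\mathrm{poly}(k,\log|\mathcal A|)}$, and (Z3) gives the time bound in part 2.

For recognizability, $|I|=1$ and $D=n^2$, so $s$ is polynomial independently of $k$. If $R$ is not recognizable, the procedure yields $n^2+1$ paths and $n^2+1$ tuples, all of polynomial length, whose evaluation matrix is nonsingular. This certificate can be checked by running $\mathcal A$ and computing a determinant. Hence recognizability is in coNP. ∎

## 7. Recognizability on infinite words

### 7.1 A criterion

Let $\mathcal A$ now be a parity automaton. The *profile* $\mu_i(x)$ of a finite word $x$ on tape $i$ is a set of quadruples $(p,p',d,K)$, where $d$ is a priority and $K\subseteq[k]$. It contains $(p,p',d,K)$ if some path from $p$ to $p'$

- has tape-$i$ label $x$, and
- visits only states $r$ with priority at most $d$ and $\tau(r)\in K$.

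The profiles of $x$ and $y$ determine that of $xy$. Thus $\mu_i$ is a morphism to a computable semigroup of size at most $\Pi=2^{n^32^k}$.

Call a nonempty cycle $v$ *profile-idempotent* if $\mu_i(v_iv_i)=\mu_i(v_i)$ for all $i$. For such a cycle, put
$$M_i(v)=\{x\in\Sigma^+:\mu_i(x)=\mu_i(v_i)\},\qquad X(v)=\prod_iX_i,$$
where $X_i=M_i(v)^\omega$ if $v_i\ne\varepsilon$, and $X_i=\Sigma^\omega$ otherwise.

> **Tail condition.** For every state $p$ and every profile-idempotent cycle $v$ at $p$, the function $R_p$ is constant on $X(v)$.

There are $O(\Pi)$ possible languages $X_i$, each with a Büchi automaton of $O(\Pi)$ states. For every pair of them, form the usual intersection automaton. For each of its accepting states that lies on a nonempty cycle, select the label of a shortest such cycle. Let $T_i$ be the set of selected words. Its size and its word lengths are polynomial in $\Pi$.

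For $c\in T=\prod_iT_i$, write $c^\omega=(c_1^\omega,\dots,c_k^\omega)$, and define a relation on finite words by
$$R^c=\{u\in\mathbb M:uc^\omega\in R\}.$$

**Proposition 7.** *$R$ is recognizable if and only if the tail condition holds and $R^c$ is recognizable for every $c\in T$.*

*Proof of sufficiency.* Any run visits some state $p$ infinitely often. Colour each pair of visits by the profiles of the intervening cycle and the set of tapes it reads. By Ramsey's theorem,
$$\text{every input lies in a set }z\,X(v),\tag{4}$$
where $q_0\xrightarrow{z}p$ and $v$ is a profile-idempotent cycle at $p$. By the tail condition, $R$ is constant on this set.

Suppose $R(ux)\ne R(u'x)$. Choose sets as in (4) with $ux\in zX(v)$ and $u'x\in z'X(v')$. Cut $x_i$ late enough that both $z_i$ and $z'_i$ have been passed. The two accepting Büchi runs give a state of an intersection automaton that accepts the rest of $x_i$. This state also accepts a word ending in $c_i^\omega$, for some $c_i\in T_i$.

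Making this replacement on every tape preserves membership in both sets. Therefore $R(utc^\omega)\ne R(u'tc^\omega)$ for some $t\in\mathbb M$ and $c\in T$. We have proved
$$R\cdot u=R\cdot u'\iff R^c\cdot u=R^c\cdot u'\text{ for all }c\in T.\tag{5}$$

Each $R^c$ has finitely many residuals, so $R$ does too. Hence $U_p=\{u:R\cdot u=R_p\}$ is recognizable: membership depends only on the transformations of this finite set induced by the separate words $u_i$. By (4),
$$R=\bigcup_{(p,v):\,X(v)\subseteq R_p}U_p\,X(v).\tag{6}$$
This union has finitely many distinct terms, and each is recognizable. ∎

### 7.2 Necessity

Assume that $R$ is recognizable. Then each $R^c$ is recognizable, because $\{x:xc_i^\omega\in L\}$ is regular for $\omega$-regular $L$. It remains to prove the tail condition.

Choose a morphism $h$ from $\Sigma^+$ to a finite semigroup that refines all $\mu_i$ and the Büchi congruences of the languages in a decomposition of $R$. Call a word $x$ *idempotent* if $h(x)$ is.

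Let $\approx$ be the equivalence on $\Sigma^\omega$ generated by $x_1x_2\cdots\approx x'_1x'_2\cdots$ whenever $h(x_j)=h(x'_j)$ for all $j$. Every residual $S$ of $R$ is invariant under $\approx$ on each tape. We say that $x$ *fixes $S$ on tape $i$* if $S\cdot x^{(i)}=S$.

Let $y$ and $a$ be tape-$i$ labels of cycles at $p$, with $a$ idempotent and $y$ possibly empty. By Lemma 1, $R_p\cdot(ya^l)^{(i)}=R_p\cdot y^{(i)}$ for some $l\ge1$. Since $h(a^l)=h(a)$,
$$R_p\cdot(ya)^{(i)}=R_p\cdot y^{(i)}.\tag{7}$$

A *box* for a residual $S$ is a tuple $L=(L_1,\dots,L_k)$ of nonempty subsemigroups of $\Sigma^+$ such that every idempotent word of $L_i$ fixes $S$ on tape $i$. Boxes are ordered by componentwise inclusion.

A word $x\in L_i$ is *full* if $h(x)$ lies in the minimal ideal of $h(L_i)$. A product of words of $L_i$ is full whenever one factor is full.

**Lemma 8.** *The value $S(y_1x_1^\omega,\dots,y_kx_k^\omega)$ is the same for all $y_i\in L_i\cup\{\varepsilon\}$ and all full $x_i\in L_i$.*

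We denote this value by $S[L]$. For fixed $S$, it depends only on the sets $h(L_i)$.

*Proof.* Work on one tape. If $g$ is full and idempotent, then $h(gL_ig)$ is a group with identity $h(g)$. Hence $(gz)^\omega\approx(gzg)^\omega\approx g^\omega$ for all $z\in L_i$.

Let $x$ be full, and let $g$ be an idempotent power of $x$. Then
$$yx^\omega\approx y(gy)^\omega=(yg)^\omega=g_1^\omega,$$
where $g_1$ is an idempotent power of $yg$, and is full. For any other full idempotent $g_2$,
$$g_1^\omega\approx(g_1g_2)^\omega=g_1(g_2g_1)^\omega\approx g_1g_2^\omega.$$
Since $g_1$ fixes $S$, we may replace $yx^\omega$ by $g_2^\omega$ without changing the value. ∎

**Lemma 9.** *Let $S$ be a residual of $R$, and let $v,v'$ be tuples of idempotent words. Suppose that, for every $i$, the words $v_i$ and $v'_i$ both fix $S$ on tape $i$ and satisfy $\mu_i(v_i)=\mu_i(v'_i)$. Then $S(v^\omega)=S(v'^\omega)$.*

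*Proof.* Consider the boxes $L^0=(v_i^+)_i$ and $L^1=(\{v_i,v_i'\}^+)_i$. We have $S[L^0]=S(v^\omega)$, so by symmetry it suffices to prove $S[L^0]=S[L^1]$. Suppose these values differ.

Along an increasing chain of boxes, the value can change only when some $h(L_i)$ grows. So there is a longest chain $L^1\subseteq\dots\subseteq L^m$ that starts at $L^1$ and has alternating values. We will construct boxes
$$L^1\subseteq\hat L^0\subseteq\dots\subseteq\hat L^m\qquad\text{with }S[\hat L^j]=S[L^j].$$
They form a longer alternating chain, which is a contradiction.

**Step 1: realize the chain by nested loops.** Write $S=R\cdot u$. For $0\le j\le m$, choose full idempotent words $x^j_i\in L^j_i$, with $x_i^0=v_i$. All of them fix $S$ on their tapes.

Define a finite graph on the pairs $(r,\beta)$ reachable from $(q_0,u)$, where $\beta$ is a tuple of buffers. Let $i=\tau(r)$.

- If $\beta_i\ne\varepsilon$, one edge of level 0 lets $\mathcal A$ consume its first letter.
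- If $\beta_i=\varepsilon$, then for each $j$ an edge of level $j$ *refills* this buffer with $x_i^j$ and lets $\mathcal A$ consume its first letter.

Since refills fix $S$, every vertex satisfies
$$R_r\cdot\beta=S.\tag{8}$$

Let $G_j$ consist of the edges of level at most $j$. Choose a bottom SCC $Z_m$ of $G_m$. Then successively choose a bottom SCC $Z_{j-1}$ of $G_{j-1}$ inside $Z_j$. Let $d_j$ be the largest priority in $Z_j$, and let $K_j$ be the set of tapes read there. Both are nondecreasing in $j$.

Walk to $Z_j$, and then repeat a closed walk containing all its $G_j$-edges. On a tape $i\in K_j$, this run reads $u_i$, then finitely many refills, and then a periodic word. The period is a product of refills of level at most $j$ that includes $x^j_i$, so it is full in $L_i^j$. Every other tape is refilled only finitely often, and we complete its content with $(x_i^j)^\omega$. By Lemma 8,
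$$S[L^j]=1\iff d_j\text{ is even}.\tag{9}$$

**Step 2: define the new boxes.** Restrict $\mathcal A$ to the states that have priority at most $d_j$ and read a tape in $K_j$. Let $E_j$ be the SCC of this restriction containing the states occurring in $Z_j$. Then $E_0\subseteq\dots\subseteq E_m$.

For $i\in K_m$, let $j(i)$ be the least $j$ with $i\in K_j$. From any vertex of $Z_{j(i)}$ we can walk, without refilling tape $i$, to a vertex where it must be refilled. Do this repeatedly, always refilling it with $v_i$. Some such vertex $(p_i,\beta^i)$ recurs. Its $i$-th buffer is empty, and it lies on a closed walk in $Z_{j(i)}$ whose tape-$i$ label is a positive power of $v_i$.

This power has the same profile as $v_i$ and $v'_i$. Hence both $v_i$ and $v'_i$ are tape-$i$ labels of cycles at $p_i$ inside $E_{j(i)}$.

For $i\in K_m$, let $\hat L^j_i$ be the set of nonempty tape-$i$ labels of cycles at $p_i$ inside $E_{\max(j,j(i))}$. For $i\notin K_m$, let $\hat L_i^j=L_i^1$. These semigroups increase with $j$ and contain $L^1_i$.

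Each $\hat L^j$ is a box. Indeed, for $i\in K_m$, an idempotent $a\in\hat L_i^j$ fixes $R_{p_i}$ by (7). The tuple $a^{(i)}$ commutes with $\beta^i$, so $a$ fixes $S$ by (8).

**Step 3: compute their values.** Walk to $Z_j$, and visit inside it all vertices $(p_i,\beta^i)$ with $i\in K_j$. Continue in $\mathcal A$ by repeating a closed walk in $E_j$. Choose this walk to visit every state of $E_j$ and to contain, for each $i\in K_j$, a cycle at $p_i$ whose tape-$i$ label is full in $\hat L^j_i$. The largest recurring priority of the resulting run is $d_j$.

On a tape $i\in K_j$, the run reads $u_i$, then finitely many refills, and then a word $yx^\omega$ with $y\in\hat L_i^j\cup\{\varepsilon\}$ and $x$ full. Every other tape is eventually never read. Complete its pending buffer and append $x^\omega$ for a full $x\in\hat L_i^j$.

By Lemma 8, $S[\hat L^j]=1$ exactly when $d_j$ is even. With (9), this gives $S[\hat L^j]=S[L^j]$. ∎

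*Proof of the tail condition.* Let $v$ be a profile-idempotent cycle at $p$, and let $K$ be the set of tapes it reads. Replacing $v$ by a power, which does not change $X(v)$, we may assume that $v_i$ is idempotent for $i\in K$.

Let $w\in X(v)$. By Ramsey's theorem, $w_i\approx y_if_i^\omega$ with $f_i$ idempotent, and with $y_i,f_i\in M_i(v)$ for $i\in K$. Put
$$S=R_p\cdot(yf)_{\bar K},\qquad S'=S\cdot y_K.$$
Let $L_i=M_i(v)$ for $i\in K$, and $L_i=f_i^+$ otherwise.

For $i\in K$, every word of $M_i(v)$ is the tape-$i$ label of a cycle at $p$, because it has the profile of $v_i$. By (7) and the idempotence of the words $f_i$, the tuple $L$ is a box for both $S$ and $S'$.

Let $g$ be a tuple of full idempotent words of $L$. Let $\tilde v$ agree with $v$ on $K$ and with $f$ elsewhere. The tuples $f,g,\tilde v$ have the same profiles. Applying Lemma 9, then Lemma 8, then Lemma 9 again gives
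$$R_p(w)=S'(f^\omega)=S'(g^\omega)=S(g^\omega)=S(\tilde v^\omega).$$
The last term is the value of $R_p$ on an input whose run repeats the cycle $v$ forever. It is therefore independent of $w$. This completes the proof of Proposition 7. ∎

### 7.3 Proof of Theorem B(1)

**Checking the tail condition.** Enumerate the pairs $(p,X(v))$ by reachability in the product of $\mathcal A$ with the profile semigroups, also recording which tapes have been read.

For each pair, form the product of $\mathcal A$ with Büchi automata for the $X_i$, after deleting their states that accept no word. Then $R_p$ meets $X(v)$ exactly when this product has an infinite path that satisfies the parity condition and, for each $i$, either reads tape $i$ finitely often or satisfies the $i$-th Büchi condition.

This is a Streett emptiness test, which takes polynomial time in the size of the product. Complementing the parity condition tests whether the complement of $R_p$ meets $X(v)$. The tail condition fails exactly when both tests succeed for some pair.

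**Checking the relations $R^c$.** Simulate $\mathcal A$ on finite words. After the endmarker of tape $i$, supply $c_i^\omega$ from the finite control. Moves that consume these supplied letters are deterministic and can be contracted. If they continue forever, they enter a cycle that determines acceptance. In that case, read the remaining input to its endmarkers and return this answer.

This gives a deterministic $k$-tape automaton for $R^c$ of size $|\mathcal A|\,\Pi^{O(k)}$, to which Theorem A applies. There are $\Pi^{O(k)}$ tuples $c$.

For fixed $k$, the number $\Pi$ is exponential, and Theorem A(1) gives exponential time overall. For arbitrary $k$, it is doubly exponential, and Theorem A(2) gives doubly exponential time.

**Computing a decomposition.** From a deterministic multitape automaton for a recognizable relation on finite words, one can compute a product decomposition in doubly exponential time [BG, Theorem 9]. Apply this to every $R^c$. Equations (5) and (6) then yield a decomposition of $R$ in elementary time. ∎

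## 8. Synchronicity on infinite words

We prove Theorem B(2). Let $\hat R_q$ be $R_q$ with the tapes of each block $B\in P_q$ merged into one tape over $\Sigma^B$.

Process the states in decreasing order of $|P_q|$. For each $q$:

1. Construct a deterministic multitape parity automaton for $\hat R_q$.
2. Test $\hat R_q$ for recognizability by Theorem B(1), and reject if the test fails.
3. Otherwise compute a product decomposition. It expresses $R_q$ as a finite union of products of synchronous relations, and so yields a synchronous automaton for $R_q$.

Accept if all tests succeed.

For step 1, simulate $\mathcal A$ with one buffer for each original tape. When $\mathcal A$ needs a letter from an empty buffer, read a letter from the corresponding merged tape and distribute its components to the buffers.

While the current state has partition $P_q$, all buffers have length at most $n$, by (2). So only boundedly many consecutive moves use buffered letters alone. Contract these moves, retaining their largest priority.

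Suppose the simulation enters a state $r$ with a finer partition, holding buffers $\beta$. We already have a synchronous automaton for $R_r$, and hence can compute a deterministic synchronous parity automaton for $R_r\cdot\beta$. Continue with that automaton, reading the merged tapes in cyclic order. This completes step 1.

If the algorithm accepts, step 3 for $q_0$ shows that $R$ is synchronous. Conversely, suppose $R$ is synchronous. Then every $\hat R_q$ is synchronous, and it splits at every singleton by Proposition 4. It is therefore recognizable, by the result of [LS, BG] recalled in Section 2. So every test succeeds.

There are at most $k$ values of $|P_q|$, and each causes an elementary increase in size and time. The algorithm is thus elementary for fixed $k$. ∎

We do not claim that the bounds for infinite words, or for $k$ in the input, are optimal.
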